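\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\ab}{\mathrm{ab}}

\title[Abelian dynamical Galois groups: an elementary proof]
{Abelian dynamical Galois groups for polynomials:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

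\begin{document}

\begin{abstract}
In 2023 Ferraguti and Pagano proved several cases of the Andrews--Petsche
conjecture on abelian dynamical Galois groups, all concerning unicritical
polynomials. The whole conjecture was settled in 2026 by means of
equidistribution of small points. We give a short elementary proof, valid for
every polynomial over every number field, and deduce from it the three main
theorems of the 2023 paper.

When the group is abelian, the pigeonhole principle yields a plane curve
containing the graph of a Frobenius element on the tree of preimages. Unless the
polynomial is conjugate to a power or a signed Chebyshev polynomial, a count of
branch points shows that the components of this curve have too small a degree to
be compatible with the Frobenius congruence.
\end{abstract}

\maketitle

\section{Introduction}

Some of the most familiar abelian extensions are generated by iterated preimages
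under a polynomial: cyclotomic towers over $\Q$ arise in this way, and so do
Lubin--Tate towers over local fields. It is natural to ask whether number fields
admit other constructions of this kind.

Let $K\subseteq\Qb$ be a number field, let $f\in K[x]$ have degree $d\ge2$ and
let $\alpha\in K$. We write $f^n$ for the $n$-th iterate of $f$, with $f^0=x$,
and we put
$$T_\infty(f,\alpha)=\bigcup_{n\ge0}f^{-n}(\alpha)\subseteq\Qb,\qquad
G_\infty(f,\alpha)=\gal\big(K(T_\infty(f,\alpha))/K\big).$$
We regard the tree $T_\infty(f,\alpha)$ just as a set, whose elements we call
\emph{nodes}. The point $\alpha$ is \emph{exceptional} if this set is finite. For
a field $E$, the \emph{$E$-conjugates} of $(f,\alpha)$ are the pairs
$(\ell\circ f\circ\ell^{-1},\ell(\alpha))$ with $\ell\in E[x]$ of degree one. The
Chebyshev polynomial $T_d$ is defined by $T_d(z+z^{-1})=z^d+z^{-d}$. The
following answer was conjectured by Andrews and Petsche \cite{AP}; the sign in
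front of $T_d$ was added in \cite{FOZ}.

\begin{theorem}\label{main}
Let $K$ be a number field, let $f\in K[x]$ have degree $d\ge2$, and let
$\alpha\in K$ be non-exceptional. The group $G_\infty(f,\alpha)$ is abelian if
and only if $(f,\alpha)$ is $K^{\ab}$-conjugate to $(x^d,\zeta)$ or to
$(\pm T_d,\zeta+\zeta^{-1})$, for some root of unity $\zeta$.
\end{theorem}

Let us recall its history. Andrews and Petsche treated the conjugates of power
and Chebyshev polynomials, and the stable quadratic case over $\Q$. Ferraguti and
Pagano removed the stability assumption in \cite{FP20}, and in \cite{FP23} they
proved three theorems on unicritical polynomials, which we recall below.
Ferraguti, Ostafe and Zannier \cite{FOZ} reduced the problem to post-critically
finite maps, and Leung and Petsche \cite{LP} reduced it further to preperiodic
basepoints.

Two complete proofs appeared in September 2026, one by Ferraguti and Pagano
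\cite{FP26} and one by Ji, Song and Xie \cite{JSX}. Both use Yuan's
equidistribution theorem \cite{Yuan} on a Berkovich space to confine the pairs
$(\beta,\sigma(\beta))$, for suitable Galois automorphisms $\sigma$, to a curve.
The first then uses results of Pakovich and Beaumont on periodic curves and
centralizers, followed by equidistribution again. The second passes to a quotient
by an equivalence relation and applies a rigidity theorem for commuting
endomorphisms. Both papers prove much more than Theorem \ref{main}, including
results on rational maps and on points of small height, which we do not recover.

The purpose of this paper is to prove Theorem \ref{main} using only basic
algebraic number theory, the pigeonhole principle and the Riemann--Hurwitz
formula. None of the results above is used. For unicritical polynomials the
theorem takes the following form.

\begin{theorem}\label{unicritical}
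Let $K$ be a number field, let $d\ge 2$, let $a,c,\alpha\in K$ with $a\ne0$, and
put $f=ax^d+c$. The group $G_\infty(f,\alpha)$ is abelian exactly in the
following cases:
\begin{enumerate}[\upshape(i)]
\item $c=0$, and $a\alpha^{d-1}$ is $0$ or a root of unity;
\item $d=2$, $ac=-2$, and $a\alpha=\zeta+\zeta^{-1}$ for a root of unity $\zeta$.
\end{enumerate}
\end{theorem}

This contains the main results of \cite{FP23}, namely Theorems 1.2, 1.3 and 1.4
there. They are the three parts of the next statement; the third no longer needs
an excluded set of polynomials. See Remark \ref{slips} for two small corrections
to the original formulations.

\begin{corollary}\label{three}
Keep the notation of Theorem \ref{unicritical}.
\begin{enumerate}[\upshape(1)]
\item Suppose that $0$ is periodic for $f$. Then $G_\infty(f,\alpha)$ is abelian
if and only if $c=0$ and either $\alpha=0$ or $(f,\alpha)$ is
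$K^{\ab}$-conjugate to $(x^d,\zeta)$ for a root of unity $\zeta$. For $a=1$ this
means that $c=0$ and that $\alpha$ is $0$ or a root of unity.
\item Suppose that $a=1$ and $[K:\Q]\le2$. Then $G_\infty(f,\alpha)$ is abelian
if and only if either $f=x^d$ and $\alpha\in\{0,\pm1,\pm i,\pm\zeta_3^{\pm1}\}$,
or $f=x^2-2$ and
$$\alpha\in\big\{0,\ \pm1,\ \pm2,\ \pm\sqrt2,\ \pm\sqrt3,\
(1\pm\sqrt5)/2,\ (-1\pm\sqrt5)/2\big\}.$$
\item For fixed $f$ and $K$, the group $G_\infty(f,\alpha)$ is abelian for only
finitely many $\alpha\in K$.
\end{enumerate}
\end{corollary}

The proofs in \cite{FP23} rely on the Amoroso--Zannier height bound, on Faltings'
theorem, and on computer calculations of rational and integral points on curves,
including the Chabauty method. None of this is needed here.

We now outline the argument. Call $f$ \emph{special} if it is $\Qb$-conjugate to
$x^d$ or to $\pm T_d$. The main point is that $G_\infty(f,\alpha)$ can be abelian,
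for non-exceptional $\alpha$, only if $f$ is special. Let $\sigma$ be the inverse
of a Frobenius element at a large prime of norm $q$. In Section \ref{sec:graph}
we construct a non-zero polynomial in $X,Y$ whose values at the pairs
$(\beta,\sigma(\beta))$ are small and highly divisible, and therefore vanish. In
Section \ref{sec:degree} we show that, if $f$ is not special, a minimal such
polynomial has irreducible factors of degree at most $d$ in $Y$. In Section
\ref{sec:special} this contradicts the congruence $\beta\equiv\sigma(\beta)^q$,
because $q>d$. Sections \ref{sec:base} and \ref{sec:uni} determine the basepoints
and deduce the unicritical statements.

We end by indicating the origin of the ideas. The plan of confining the pairs
$(\beta,\sigma(\beta))$ to a curve, and of comparing that curve with the graph of
Frobenius, is that of \cite{FP26,JSX}. Our contribution is to replace
equidistribution by Proposition \ref{curve}, and the classification and rigidity
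theorems by Proposition \ref{degree}. The fact that in an abelian extension one
congruence holds at all the primes above a given one underlies the work of
Amoroso--Dvornicich \cite{AD} and Amoroso--Zannier \cite{AZ}, and was used in
dynamics by Looper \cite{Looper}. Combining a Frobenius congruence with an
auxiliary polynomial of high multiplicity goes back to Dobrowolski \cite{Dob};
see \cite{Banks} for a recent pigeonhole construction of this type in another
context. Products of iterates are used as a basis of polynomials in Baker's paper
\cite{Baker}. Studying a semiconjugacy through the ramification of a Galois
closure is the method of Pakovich \cite{Pak}, of which we need only an easy
instance.

\section{The graph of Frobenius}\label{sec:graph}

In this section $K,f,\alpha$ are as in Theorem \ref{main}, we write
$\TT=T_\infty(f,\alpha)$, and we assume that $G_\infty(f,\alpha)$ is abelian.
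From now on, ``almost all'' means ``all but finitely many''.

\subsection{The choice of a prime}
We first normalize the tree. For each place $v$ of $K$ there is a real number
$r_v\ge|\alpha|_v$ such that, for every extension of $|\cdot|_v$ to $\Qb$, the
inequality $|z|_v>r_v$ implies $|f(z)|_v\ge|z|_v$. For almost all $v$ we can take
$r_v=1$. The orbit of such a $z$ never reaches $\alpha$, so $|\beta|_v\le r_v$
for all $\beta\in\TT$. Conjugating by $x\mapsto Dx$, for a sufficiently divisible
positive integer $D$, we may therefore assume that for some $H\ge1$:
\begin{equation}\label{house}
\text{every node is an algebraic integer whose conjugates have modulus}\le H.
\end{equation}

Choose a rational prime $p>d$, and a prime $\PP$ above $p$ in the ring of all
algebraic integers, such that:
\begin{enumerate}[(A)]
\item the coefficients of $f$ are $\PP$-integral, and the leading one is a
$\PP$-unit;
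\item the nodes are not all congruent to each other modulo $\PP$.
\end{enumerate}
Every large $p$ will do, since $\TT$ has at least two elements. Let
$\pp=\PP\cap\OO_K$ and $q=\#(\OO_K/\pp)$. Let $\sigma\in\gal(\Qb/K)$ be the
inverse of a Frobenius element at $\PP$, so that
\begin{equation}\label{frob}
z\equiv\sigma(z)^q \pmod{\PP}\qquad\text{for every algebraic integer }z.
\end{equation}
Since $\sigma$ fixes $K$, it commutes with $f$ and permutes $\TT$. Our aim is to
show that its graph on $\TT$ lies on a curve.

\begin{proposition}\label{curve}
There is a non-zero $F\in K[X,Y]$ such that $F(\beta,\sigma(\beta))=0$ for almost
all $\beta\in\TT$.
\end{proposition}

Abelianity enters through the following lemma.

\begin{lemma}\label{congruence}
Let $\beta\in\TT$ and $L=K(\beta)$. Then $\sigma(\beta)\in L$ and
$(\beta-\sigma(\beta)^q)^q\in\pp\OO_L$.
\end{lemma}

\begin{proof}
The extension $L/K$ is abelian, so $\sigma(\beta)\in L$. Put
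$\delta=\beta-\sigma(\beta)^q$. Every $\tau\in\gal(L/K)$ commutes with
$\sigma|_L$, so $\tau(\delta)=\tau(\beta)-\sigma(\tau(\beta))^q\in\PP$ by
\eqref{frob}. Hence $\delta$ lies in every prime of $L$ above $\pp$. It remains
to check that the ramification index of $\pp$ in $L$ is at most $q$.

If $f^m(\beta)=\alpha$, each step of the tower
$K=K(f^m(\beta))\subseteq\dots\subseteq K(f(\beta))\subseteq L$ has degree at
most $d<p$. Thus $p\nmid[L:K]$, and the ramification at $\pp$ is tame. A tame
inertia group is cyclic, and conjugation by a Frobenius element acts on it as the
$q$-th power map \cite[Ch.~IV, \S2]{Serre}. Here conjugation is trivial, so the
order of the inertia group divides $q-1$.
\end{proof}

\subsection{The auxiliary polynomial}

\begin{proof}[Proof of Proposition \ref{curve}]
Fix an integer $n$ so large that
\begin{equation}\label{large}
2^{d^n}>q^{q(q+1)n^4}\qquad\text{and}\qquad q^n>(dH^d)^{2[K:\Q]},
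\end{equation}
and put $N=d^n$ and $k=n^2$. Let $\OO$ be the localization of $\OO_K$ at $\pp$.
For $0\le i<N$, write $i=\sum_{r<n}i_rd^r$ in base $d$ and set
$$b_i(x)=\prod_{r=0}^{n-1}\big(f^r(x)\big)^{i_r}\in\OO[x].$$
Since $\deg b_i=i$, the $N^2$ products $b_i(X)b_j(Y)$ are linearly independent.

Put $Z=X-Y^q$, and let $I$ be the ideal of $\OO[X,Y]=\OO[Z,Y]$ generated by
$\pp^k$ and $Z^{qk}$. A polynomial of degree less than $N$ in each of $X$ and
$Y$, once rewritten in terms of $Z$ and $Y$, has degree less than $(q+1)N$ in
$Y$. Its class modulo $I$ is thus determined by $qk\cdot(q+1)N$ coefficients in
$\OO/\pp^k$, a ring with $q^k$ elements. So these polynomials fall into at most
$q^{q(q+1)k^2N}$ classes, and by \eqref{large} this number is less than
$2^{N^2}$. Consequently two different subsets of the products $b_i(X)b_j(Y)$ have
congruent sums. Subtracting, we obtain
$$0\ne F=\sum_{0\le i,j<N}\varepsilon_{ij}\,b_i(X)b_j(Y)\in I,\qquad
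\varepsilon_{ij}\in\{0,\pm1\}.$$

Let $\beta$ be a node outside the finite set $\bigcup_{m<n}f^{-m}(\alpha)$. Put
$L=K(\beta)$ and $\xi=F(\beta,\sigma(\beta))\in L$. For $r<n$ both $f^r(\beta)$
and $f^r(\sigma(\beta))=\sigma(f^r(\beta))$ are nodes, so each
$b_i(\beta)b_j(\sigma(\beta))$ is a product of at most $2dn$ nodes. By
\eqref{house}, $\xi$ is an algebraic integer whose conjugates have modulus at
most $N^2H^{2dn}=(dH^d)^{2n}$. On the other hand, since $F\in I$, Lemma
\ref{congruence} gives $\xi\in\pp^k\OO_L$. If $\xi\neq0$, it follows that
$$q^{n^2[L:K]}\le|\mathrm{Norm}_{L/\Q}(\xi)|\le(dH^d)^{2n[L:K][K:\Q]},$$
which contradicts \eqref{large}. Hence $\xi=0$.
\end{proof}

\section{Algebraic relations along the tree}\label{sec:degree}

This section involves no arithmetic. Let $f\in\Qb[x]$ have degree $d\ge2$, let
$\TT\subseteq\Qb$ be an infinite set with $f^{-1}(\TT)\subseteq\TT$, and let
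$\sigma\colon\Qb\to\Qb$ be any map commuting with $f$. We call $P\in\Qb[X,Y]$ a
\emph{relation} if $P(\beta,\sigma(\beta))=0$ for almost all $\beta\in\TT$. We
assume that a non-zero relation exists, and we fix one, $P$, whose degree $m$ in
$Y$ is minimal. Since $\TT$ is infinite, $m\ge1$. We shall prove the following
bound.

\begin{proposition}\label{degree}
If $f$ is not special, every irreducible factor of $P$ has degree at most $d$ in
$Y$.
\end{proposition}

Let $M$ be the splitting field of $P$ over $\Qb(X)$, and let
$\pi\colon W\to\mathbb P^1$ be the corresponding Galois cover of smooth
projective curves. For $z\in\Qb$, let $e(z)$ be the ramification index of $\pi$
at the points above $z$, and let $\mu(z)$ be the multiplicity of $z$ as a root of
$f(x)-f(z)$.

\begin{lemma}\label{divides}
For every $z\in\Qb$, the integer $e(f(z))$ divides $e(z)\mu(z)$.
\end{lemma}

\begin{proof}
Write $P=a(X)\prod_{i=1}^m(Y-y_i)$ with $y_i\in M$, and consider the resultant
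$$R(X,Y)=\Res_Z\big(P(X,Z),\,Y-f(Z)\big)
=a(X)^d\prod_{i=1}^m\big(Y-f(y_i)\big)\in\Qb[X,Y].$$
It lies in the ideal generated by $P(X,Z)$ and $Y-f(Z)$. Since
$f(\sigma(\beta))=\sigma(f(\beta))$, we get
\begin{equation}\label{res}
R\big(\beta,\sigma(f(\beta))\big)=0\qquad\text{for almost all }\beta\in\TT.
\end{equation}
As $1,X,\dots,X^{d-1}$ is a basis of $\Qb[X]$ over $\Qb[f(X)]$, we can write
$$R(X,Y)=\sum_{j=0}^{d-1}X^jR_j(f(X),Y),\qquad
R_j\in\Qb[X,Y],\quad\deg_YR_j\le m.$$
Almost every $\gamma\in\TT$ has $d$ distinct preimages under $f$, all of which
satisfy the equation in \eqref{res}. For such a $\gamma$ the polynomial
$\sum_{j<d}R_j(\gamma,\sigma(\gamma))X^j$ has $d$ roots, and so it is zero.
Therefore each $R_j$ is a relation.

Let $c_j(X)$ be the coefficient of $Y^m$ in $R_j$. Then $aR_j-c_jP$ is a relation
of degree less than $m$ in $Y$, so it is zero. Thus each $R_j$ is a
$\Qb(X)$-multiple of $P$, and hence $R$ is a non-zero $\Qb(X)$-multiple of
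$P(f(X),Y)$. In particular $P(f(X),Y)$ splits over $M$. It follows that the
$\Qb$-embedding $\Qb(X)\to M$ given by $X\mapsto f(X)$ extends to the splitting
field $M$ of $P$. In other words, there is a non-constant morphism
$h\colon W\to W$ with $\pi\circ h=f\circ\pi$. Comparing the ramification indices
of the two sides at a point above $z$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{degree}]
By Gauss's lemma it suffices to show that $\deg\pi=[M:\Qb(X)]$ is at most $d$.
Let $B$ be the finite set of $z\in\Qb$ with $e(z)>1$, and put
$A(x)=\prod_{b\in B}(x-b)$. We claim that
\begin{equation}\label{ode}
A(f(x))\quad\text{divides}\quad A(x)f'(x)^2.
\end{equation}
Indeed, a root $z$ of $A(f(x))$ has multiplicity $\mu(z)$. If $\mu(z)=1$, then
$z\in B$ by Lemma \ref{divides}. If $\mu(z)\ge2$, then $f'(x)^2$ vanishes at $z$
to order $2\mu(z)-2\ge\mu(z)$. This proves \eqref{ode}. Taking degrees we find
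$d\cdot\#B\le\#B+2(d-1)$, that is, $\#B\le2$.

Suppose that $\#B=2$, so that the two polynomials in \eqref{ode} have the same
degree. Conjugating $f$ by an affine map that sends $B$ to $\{\pm2\}$, and
comparing leading coefficients, we obtain a conjugate $g$ of $f$ with
$$d^2\big(g(x)^2-4\big)=(x^2-4)\,g'(x)^2.$$
Differentiating shows that $g$ solves $(x^2-4)y''+xy'=d^2y$. So does $T_d$,
because $T_d(2\cos\theta)=2\cos d\theta$. Looking at leading terms, every
non-zero polynomial solution has degree $d$, so any two are proportional. As
$g(2)^2=4=T_d(2)^2$, we get $g=\pm T_d$, contrary to the hypothesis.

Hence $B\subseteq\{b\}$ for some $b\in\Qb$. The Riemann--Hurwitz formula then
reads
$$\#\pi^{-1}(b)+\#\pi^{-1}(\infty)=2-2\,\mathrm{genus}(W)\le2,$$
so $e(b)=\deg\pi$. Since $f$ is not conjugate to $x^d$, it is not of the form
$b+\lambda(x-b)^d$, and so there is $z\ne b$ with $f(z)=b$. We have $e(z)=1$, and
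Lemma \ref{divides} gives $\deg\pi=e(b)\le\mu(z)\le d$.
\end{proof}

\section{Abelian implies special}\label{sec:special}

We now put the two previous sections together.

\begin{theorem}\label{special}
Let $K,f,\alpha$ be as in Theorem \ref{main}. If $G_\infty(f,\alpha)$ is abelian,
then $f$ is special.
\end{theorem}

We need one standard count.

\begin{lemma}\label{count}
Let $g$ be a polynomial of degree $d\ge2$ over an algebraically closed field in
which $d\ne0$, and let $S$ be a finite subset of that field with
$g^{-1}(S)\subseteq S$. Then $\#S\le1$.
\end{lemma}

\begin{proof}
The set $S$ has $d\cdot\#S$ preimages counted with multiplicity. At a preimage of
multiplicity $\mu$, the non-zero polynomial $g'$ vanishes to order at least
$\mu-1$. Hence $d\cdot\#S\le\#g^{-1}(S)+\deg g'\le\#S+d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
We keep the normalization and the notation of Section \ref{sec:graph}. Let
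$S\subseteq\overline{\mathbb F}_p$ and $\bar f$ be the reductions of $\TT$ and
$f$ modulo $\PP$. For $\beta\in\TT$, all the roots of $f(x)-\beta$ are nodes. By
(A) we can reduce the factorization of this polynomial into linear factors, and
we find that $\bar f^{-1}(S)\subseteq S$. By (B) and Lemma \ref{count}, the set
$S$ is infinite.

Suppose that $f$ is not special. By Propositions \ref{curve} and \ref{degree}
there are non-zero polynomials $Q_1,\dots,Q_t\in\Qb[X,Y]$, of degree at most $d$
in $Y$, such that for almost all $\beta\in\TT$ some $Q_i$ vanishes at
$(\beta,\sigma(\beta))$. Scale each $Q_i$ so that it has $\PP$-integral
coefficients and non-zero reduction $\bar Q_i$. Since $d<q$, the substitution
$X=Y^q$ sends distinct monomials of $\bar Q_i$ to distinct powers of $Y$.
Therefore
$$\prod_{i=1}^t\bar Q_i(Y^q,Y)\ne0.$$
By \eqref{frob}, this polynomial vanishes at the reduction of $\sigma(\beta)$ for
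almost all $\beta\in\TT$. As $\sigma$ permutes $\TT$, the set $S$ is finite, a
contradiction.
\end{proof}

\section{Power and Chebyshev polynomials}\label{sec:base}

To finish the proof of Theorem \ref{main} we must find the abelian basepoints of
special polynomials. In \cite{AP} this is done with height bounds. We use instead
the following consequence of Schinzel's theorem on abelian binomials \cite{Sch},
for which we include a well-known direct argument.

\begin{lemma}\label{kummer}
Let $E$ be a number field and $d\ge2$. If $\gamma\in E^\times$ has a $d^n$-th
root in $E^{\ab}$ for all large $n$, then $\gamma$ is a root of unity.
\end{lemma}

\begin{proof}
Take a prime of $E$ not dividing $d$, of norm $r$, and a Frobenius element
$\varphi\in\gal(E^{\ab}/E)$ above it. Then $\varphi(\omega)=\omega^r$ whenever
$\omega^{d^n}=1$. Let $z\in E^{\ab}$ satisfy $z^{d^n}=\gamma$, and put
$\eta=z^r/\varphi(z)$. Each $\tau\in\gal(E^{\ab}/E)$ multiplies $z$ by some such
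$\omega$ and commutes with $\varphi$, so
$\tau(\eta)=(\omega z)^r/\varphi(\omega z)=\eta$. Thus $\eta\in E$, and
$\gamma^{r-1}=\eta^{d^n}$ is a $d^n$-th power in $E$ for all large $n$. Such an
element has valuation zero at every prime, and it is then a root of unity because
$\OO_E^\times$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $u(z)=z+z^{-1}$. For $g=\pm T_d$ we have
\begin{equation}\label{cheb}
g^n(u(z))=u(\epsilon_nz^{d^n}),
\end{equation}
with signs $\epsilon_n$ independent of $z$. Hence the trees of $(x^d,\zeta)$ and
$(\pm T_d,u(\zeta))$ lie in $\Q^{\ab}\subseteq K^{\ab}$ when $\zeta$ is a root of
unity. This proves the ``if'' part.

Conversely, let $G_\infty(f,\alpha)$ be abelian and put $\TT=T_\infty(f,\alpha)$.
By Theorem \ref{special} there is $\ell\in\Qb[x]$ of degree one such that
$g=\ell\circ f\circ\ell^{-1}$ is $x^d$ or $\pm T_d$. Write $\ell(\alpha)=\gamma$
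in the first case, where $\gamma\ne0$ because $\alpha$ is non-exceptional, and
$\ell(\alpha)=u(\gamma)$ in the second. Let $E$ be a number field containing $K$,
$\gamma$ and the coefficients of $\ell$. Then
$T_\infty(g,\ell(\alpha))=\ell(\TT)\subseteq E^{\ab}$.

In the first case, $\gamma$ is a root of unity by Lemma \ref{kummer}. In the
second, let $n\ge2$, let $\epsilon_nz^{d^n}=\gamma$, and let $\omega$ be a
primitive $d^n$-th root of unity. By \eqref{cheb} both $u(z)$ and $u(\omega z)$
lie in $\ell(\TT)$, so
$$z=\frac{\omega\,u(\omega z)-u(z)}{\omega^2-1}\in E^{\ab}.$$
Since $(z^2)^{d^n}=\gamma^2$, Lemma \ref{kummer} shows again that $\gamma$ is a
root of unity.

In both cases it follows that $\ell(\TT)\subseteq\Q^{\ab}$. So $\ell$ maps two
distinct elements of $K^{\ab}$ into $K^{\ab}$, and therefore
$\ell\in K^{\ab}[x]$.
\end{proof}

\section{Unicritical polynomials}\label{sec:uni}

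It remains to specialize Theorem \ref{main} to $f=ax^d+c$.

\begin{proof}[Proof of Theorem \ref{unicritical}]
If $\alpha$ is exceptional, Lemma \ref{count} gives
$T_\infty(f,\alpha)=\{\alpha\}$. Then $f=\alpha+a(x-\alpha)^d$, which forces
$\alpha=c=0$. Conversely, if $\alpha=c=0$ the group is trivial and (i) holds. So
we may assume that $(\alpha,c)\ne(0,0)$, and then Theorem \ref{main} applies.

The polynomials $\pm T_d$ have $d-1$ distinct finite critical points, while $f$
has only one. Hence they can be conjugate to $f$ only if $d=2$. Moreover
$x\mapsto-x$ conjugates $(-T_2,u(\zeta))$ to $(T_2,u(-\zeta))$. Thus
$G_\infty(f,\alpha)$ is abelian if and only if $(f,\alpha)$ is
$K^{\ab}$-conjugate to a pair $(x^d,\zeta)$ or $(x^2-2,\zeta+\zeta^{-1})$.

Such a conjugation fixes the critical point $0$. So it has the form
$x\mapsto\lambda x$, and it takes $(f,\alpha)$ to
$(a\lambda^{1-d}x^d+\lambda c,\ \lambda\alpha)$. For the first pair we need
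$c=0$, $\lambda^{d-1}=a$ and $\lambda\alpha=\zeta$, which gives (i). For the
second we need $\lambda=a$, $ac=-2$ and $a\alpha=\zeta+\zeta^{-1}$, which is
(ii). Conversely, in case (i) take any $\lambda$ with $\lambda^{d-1}=a$; then
$\lambda\alpha$ is a root of unity, and so $\lambda\in K^{\ab}$. In case (ii)
take $\lambda=a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
(1) In case (ii) of Theorem \ref{unicritical}, $f$ is conjugate to $x^2-2$, whose
critical orbit $0\mapsto-2\mapsto2\mapsto2$ does not return to $0$. This leaves
case (i), and we have just seen that it is equivalent to the stated condition.

(2) Let $\zeta$ be a root of unity of order $m$. It has degree at most $2$
exactly when $m\in\{1,2,3,4,6\}$, and $\zeta+\zeta^{-1}$ has degree at most $2$
exactly when $m\in\{1,2,3,4,5,6,8,10,12\}$. These orders give the two lists.

(3) The field $K$ contains only finitely many numbers of the form $\zeta$ or
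$\zeta+\zeta^{-1}$, since such a root of unity $\zeta$ has degree at most
$2[K:\Q]$. So (i) and (ii) allow only finitely many $\alpha\in K$.
\end{proof}

\begin{remark}\label{slips}
Corollary \ref{three} corrects two details of the statements in the March 2023
version of \cite{FP23}. In Theorem 1.2 there, the pair $(ax^d,0)$ is said to be
conjugate to $(x^d,0)$ over $K^{\ab}$. In general this holds only over $\Qb$: the
pair $(2x^4,0)$ over $\Q$ has trivial group, but the conjugation requires a cube
root of $2$. The list in Theorem 1.3 there omits the basepoints
$(-1\pm\sqrt5)/2$ for $x^2-2$, which come from the primitive fifth roots of
unity.
\end{remark}

\end{document}
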